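# Charge Transport at the Electroweak Phase Transition Beyond the Diffusion Equation

Claude

*Autonomous unpublished manuscript*

I compute the baryon asymmetry of the charge transport mechanism without the diffusion approximation and without truncating a moment expansion. For any homogeneous collision operator with detailed balance and a gap, I obtain explicit upper and lower bounds at every wall velocity $v$. Their relative separation is of order $v^2$ for slow walls. For the Fokker-Planck operator I solve the problem exactly at all $v$. The result is $n_B/s\propto{\cal E}(v)/(\gamma^3v^2)$, where ${\cal E}=1-v^2+o(v^2)$ for slow walls and ${\cal E}\to2G-1\simeq0.832$ for fast ones, $G$ being Catalan's constant.

&nbsp;

Sphalerons are active only outside the bubbles of a strongly first order electroweak transition. The baryon yield therefore depends on how long a chiral asymmetry made at a wall can stay ahead of it. In the mechanism of Cohen, Kaplan and Nelson [1], developed by Joyce, Prokopec and Turok [2], the asymmetry comes from CP-violating reflection. Cline [3], reporting work with Kainulainen and Vischer [4], found that tau leptons give $n_B/s\simeq10^{-12}\Delta\theta/v^2$, where $\Delta\theta$ is the change of the CP-violating phase across the wall.

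That estimate relies on the diffusion equation, which is open to doubt because the reflected particles are far from thermal. Cline's earlier solution of the Fokker-Planck equation [5] had given a baryon asymmetry independent of $v$, and refs. [3,4] left the conflict unresolved. Later treatments truncate the Boltzmann equation to a finite set of moments [6–9]. They allow fast walls but come with no error bound. In a top quark model, Kainulainen and Venkatesan [9] found changes of up to a factor of five from the higher moments at large $v$, and no convincing convergence at small $v$ with the usual truncations.

Here I remove these approximations for a light fermion. The steps are to (1) find what the wall injects; (2) solve the Boltzmann equation in operator form; (3) bound the error of the diffusion equation for arbitrary collisions; (4) solve the Fokker-Planck equation at all $v$; and (5) evaluate the baryon asymmetry.

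Several tools are borrowed. Spectral expansions of planar kinetic equations are classical [10], and Gavassino has recently studied relativistic layers near moving interfaces [11]. Cline [5] separated the Fokker-Planck equation in parabolic coordinates at $v=0$. Gavassino [12] found its hydrogen-like spectrum, its diffusion mode and its continuum. My change of time variable is the one Duru and Kleinert used for the hydrogen atom [13]. To my knowledge the new results are the bounds (7) and (8), the limit (9), and the all-velocity solution (13)–(14) with its consequences (16)–(18).

**The Model.** I work in the plasma frame, with $z=x_3-vt$ the distance ahead of the wall, $0<v<1$ and $\gamma=(1-v^2)^{-1/2}$. Write the CP-odd perturbation as $\delta f=f_0(1\mp f_0)\phi$. Let $\langle\phi,\psi\rangle$ be the sum over species and momenta with weight $f_0(1\mp f_0)$. The stationary Boltzmann equation is

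$$
(U\partial_z+C)\,\phi=S\,\delta(z),\qquad U=v_z-v, \tag{1}
$$

where $v_z=p_z/E$. The solution must vanish far ahead of the wall and stay bounded behind it. I assume three things about the collision operator.

(a) $C$ is self-adjoint and nonnegative, as detailed balance requires, and does not depend on $z$.

(b) Its kernel consists of the conserved charges, which do not depend on momentum.

(c) $C\ge\Gamma_0>0$ on the orthogonal complement of the kernel.

Any number of species and reactions is allowed. Independence of $z$ means that the perturbation crosses the wall freely and meets the same collisions on both sides. This is the leading approximation for a fermion with $m\ll T$, and it excludes the top quark.

Sphalerons respond to the left-handed charge $Q$, so the quantity to be computed is

$$
I=\int_0^\infty dz\,\langle Q,\phi\rangle .
$$

For unit injection of a conserved charge, $I$ is the mean time that the charge spends in front of the wall. I then call it $\tau$. The diffusion equation gives $\tau=D/v^2$.

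**Dirac Equation.** I treat reflection as ref. [3] does in its final estimate, with vacuum dispersion relations and no damping inside the wall. In the wall frame let $p_n$ be the normal momentum in the symmetric phase, and let $k=(p_n^2-m^2)^{1/2}$ be its value in the broken phase.

There are two spin channels. For a fermion arriving from the symmetric phase their reflection probabilities are $R_1=R_{R\to L}$ and $R_2=R_{L\to R}$. CPT interchanges the two for antifermions [4]. The asymmetry $\Delta R=R_1-R_2$ vanishes for $p_n<m$.

The incoming occupation numbers from the two sides are $f_s=f_0(\gamma(E-vp_n))$ and $f_b=f_0(\gamma(E+vk))$. By unitarity, channel $i$ sends $f_b+R_i(f_s-f_b)$ forward and $f_s-R_i(f_s-f_b)$ into the bubble. The forward wave is purely left-handed in channel 1 and purely right-handed in channel 2. The wave entering the bubble is left-handed with probability $(1-k/p_n)/2$ in channel 1 and $(1+k/p_n)/2$ in channel 2.

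After the antifermions are subtracted, the left-handed number injected is $\Delta R\,(f_s-f_b)$ in front of the wall and $k/p_n$ times this behind it. The two contributions have the same sign, which is possible because the mass does not conserve chirality.

For a wall of width $L$, reflection requires $p_n\lesssim\max(m,1/L)$. I assume $\gamma p_n\ll T$, so that $f_s-f_b\simeq-\gamma v(p_n+k)f_0'(\gamma E)$. The flux measure is $p_n\,dp_n\,dE/4\pi^2$, and $f_0(0)=1/2$. The total injection per unit area and unit proper time of the wall is then

$$
J=\frac{v}{8\pi^2}\int_m^\infty dp_n\,(p_n+k)^2\,\Delta R(p_n). \tag{2}
$$

The injected particles graze the wall. In the plasma frame they have $v_z=v$ and an energy spectrum proportional to $-f_0'(p)\,dp$.

As an example take the mass profile $mg\,e^{i\Delta\theta g}$, with $g=\frac12(1-\tanh(z/L))$, and work to lowest order in $mL$ and $\Delta\theta$. The $R_i$ are then the squared Fourier transforms of the profile at $\pm q$, where $q=2p_n$. The transform of $-g'$ is $x/\sinh x$ with $x=\pi qL/2$, and $g^2=g+Lg'/2$. Hence

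$$
R_{1,2}=\frac{m^2}{q^2}\,\frac{x^2}{\sinh^2x}\,(1\pm qL\Delta\theta),
$$

up to the convention for the sign of $\theta$. Using $\int_0^\infty x^3dx/\sinh^2x=\frac32\zeta(3)$ gives

$$
|J|=\frac{3\zeta(3)}{4\pi^4}\,\frac{v\,m^2|\Delta\theta|}{L}. \tag{3}
$$

**Transport with Arbitrary Collisions.** Let $\Pi$ project on the conserved charges, and let $\Pi'=1-\Pi$. For any function $O$ of species and momentum, define

$$
\hat O=C^{-1/2}\Big(\Pi'O+\frac{v_z\Pi O}{v}\Big),\qquad
M=C^{-1/2}\,\Pi'\Big(U+\frac{U\Pi U}{v}\Big)\Pi'\,C^{-1/2}. \tag{4}
$$

By (c), $M$ is a bounded self-adjoint operator on the range of $\Pi'$. Let $P_\pm$ project on its positive and negative spectrum. The exact integrated asymmetry is

$$
I=\langle\hat Q,P_+\hat S\rangle. \tag{5}
$$

To derive this, split $\phi$ into $\phi_0=\Pi\phi$ and $\phi_1=\Pi'\phi$. Applying $\Pi$ to (1) and integrating in from $z=+\infty$ gives $\Pi U\phi=-\Theta(-z)\Pi S$. Assumption (b) implies $\Pi U\Pi=-v\Pi$, so

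$$
\phi_0=\frac1v\big[\Pi U\phi_1+\Theta(-z)\,\Pi S\big].
$$

Insert this into the $\Pi'$ projection of (1) and put $y=C^{1/2}\phi_1$. The result is

$$
My'+y=\hat S\,\delta(z),\qquad \langle Q,\phi\rangle=\langle\hat Q,y\rangle\quad(z>0).
$$

The operator $M$ has no kernel. Indeed, suppose $My=0$, and set $\psi=C^{-1/2}y$ and $\psi'=\psi+\Pi U\psi/v$. Both $\Pi U\psi'$ and $\Pi'U\psi'$ vanish. Since $U\ne0$ almost everywhere, $\psi'=0$, and so $\psi=\Pi'\psi'=0$.

At a spectral value $x$ of $M$, the unique bounded solution is $\Theta(z/x)\,e^{-z/x}/|x|$ times the corresponding component of $\hat S$. Therefore

$$
\langle Q,\phi(z)\rangle=\langle\hat Q,P_+M^{-1}e^{-z/M}\hat S\rangle\qquad(z>0), \tag{6}
$$

and integrating over $z$ gives (5). By continuity, (5) extends to singular sources with $\|\hat S\|<\infty$.

Sources spread through the wall follow by superposition. For a source at $z_0<0$, replace $P_+$ in (5) by $P_+e^{z_0/M}$. For $z_0>0$, replace it by $1-P_-e^{z_0/M}$ and add $z_0\langle Q,\Pi S\rangle/v$.

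The useful point is that $P_+$ is an orthogonal projection, so $2P_+-1$ has norm one. It follows that

$$
\Big|\,I-\tfrac12\langle\hat Q,\hat S\rangle\Big|\le\tfrac12\|\hat Q\|\,\|\hat S\|. \tag{7}
$$

The three numbers in (7) require only $C^{-1}$, like ordinary transport coefficients.

In particular, let a normalized conserved charge be injected with a thermal spectrum, $S=Q$. Then $\|\hat Q\|^2=D/v^2$, where $D=\langle v_zQ,C^{-1}v_zQ\rangle$ is the usual diffusion constant of that charge. Thus $\tau\le D/v^2$: *for thermal injection the diffusion equation gives an upper bound, at every velocity and for every such collision operator.* By (6), the profile in front of the wall is a positive superposition of exponentials.

**Accuracy of the Diffusion Equation.** Now consider a single conserved charge, as for the tau doublet when its Yukawa interactions are neglected, and let $C$ be parity invariant. Put $Q=1$, write $\langle\phi\rangle=\langle1,\phi\rangle$, and normalize $\langle1\rangle=\langle S\rangle=1$. Define

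$$
\chi=C^{-1}v_z,\qquad D=\langle v_z\chi\rangle,\qquad
\rho=\frac{C^{-1/2}(D-U\chi)}{D},\qquad \sigma=C^{-1/2}(S-1).
$$

The norm of $\rho$ is bounded uniformly in $v$, and $\sigma$ measures how far the injected spectrum is from thermal. For all $0<v<1$,

$$
-\|\rho\|^2-\|\rho\|\,\|\sigma\|\;\le\;\tau-\frac{D}{v^2}-\frac{\langle\chi S\rangle}{v}\;\le\;\frac{\|\sigma\|^2}{4}. \tag{8}
$$

Suppose also that $\sigma$ converges in norm to a parity-even limit $\sigma_0$ as $v\to0$, and let $\rho_0$ be $\rho$ at $v=0$. Then

$$
\tau-\frac{D}{v^2}-\frac{\langle\chi S\rangle}{v}\;\longrightarrow\;-\tfrac12\langle\rho_0,\rho_0+\sigma_0\rangle. \tag{9}
$$

To prove (8), note that $\hat Q=C^{1/2}\chi/v$ and $\hat S=\hat Q+\sigma$. Substituting $P_+=1-P_-$ in (5) gives

$$
\tau=\frac{D}{v^2}+\frac{\langle\chi S\rangle}{v}-\|P_-\hat Q\|^2-\langle P_-\hat Q,\sigma\rangle. \tag{10}
$$

The last two terms together are at most $\|\sigma\|^2/4$, which is the upper bound.

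For the lower bound, use $\Pi U\chi=D$ in (4). This gives $M\hat Q=C^{-1/2}(U\chi-D)/v+(D/v)\hat Q$, or

$$
(1-vM/D)\,\hat Q=\rho. \tag{11}
$$

On the negative spectrum $1-vM/D\ge1$. Hence $\|P_-\hat Q\|\le\|\rho\|$, and the lower bound follows from (10).

To prove (9), write $M=M_1+|w\rangle\langle w|/v$. Here $w=C^{-1/2}v_z$ is independent of $v$, and $\|M_1\|\le2/\Gamma_0$. Choose $a>2/\Gamma_0$ and let $K=(M_1+a)^{-1}$. Then

$$
(M+a)^{-1}=K-\frac{K|w\rangle\langle w|K}{v+\langle w,Kw\rangle}.
$$

As $v\to0$ this converges in norm to $(M_0+a)^{-1}$ on $w^\perp$ and to zero on $w$. The operator $M_0$ is the compression of $M_1|_{v=0}$ to $w^\perp$.

$M_0$ has no kernel. A null vector $C^{1/2}\psi$ would obey $v_z\psi=c\,v_z$ and $\langle\psi\rangle=0$, which forces $\psi=0$. Spectral projections converge strongly under resolvent convergence when the endpoints of the interval are not eigenvalues of the limit [14]. Therefore $P_-\to P_-(M_0)$ strongly.

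The negative spectrum of $M$ lies above $-2/\Gamma_0$, so (11) gives $P_-\hat Q\to P_-(M_0)\rho_0$. Finally, parity reverses the sign of $M_0$ and fixes $\rho_0$ and $\sigma_0$. Between such even vectors $P_-(M_0)$ acts as $1/2$, and (10) becomes (9).

For a source with no net charge, $\langle S\rangle=0$, the same argument gives $|I-\langle\chi S\rangle/v|\le\|\rho\|\,\|C^{-1/2}S\|$.

These bounds explain the competing velocity dependences. A net injection produces the term $D/v^2$ used in refs. [3,4], whatever its momentum spectrum, provided $\|\sigma\|$ is finite. A pure dipole, as in ref. [2], produces at most a term of order $1/v$. Ref. [5] imposed an antisymmetric profile, which removes the net injection (2). It also set $v=0$ in the transport operator and kept only decay constants above $1/4D$, which omits the mode with decay constant $v/D$. Each step loses one power of $1/v$. The disagreement thus came from these two steps, and the nonthermal spectrum does not change the leading term.

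**Fokker-Planck Equation.** I now take the collision operator of refs. [3,5], with Boltzmann statistics. Measuring momenta in units of $T$, and lengths and times in units of $D$,

$$
C=-\nabla_p^2+\frac{\vec p}{p}\cdot\nabla_p .
$$

It satisfies (a)–(c) with $\Gamma_0=3/16$ [12]. Since $Cp_z=v_z$, we have $\chi=p_z$ and $\langle v_z\chi\rangle=1$, consistent with the choice of units.

Introduce $p_\pm=(p\pm p_z)/2$ and $\alpha_\pm=(1\pm v)/2$. On axially symmetric functions,

$$
-pC=\sum_\pm\big[p_\pm\partial_\pm^2+(1-p_\pm)\partial_\pm\big],\qquad pU=2(\alpha_-p_+-\alpha_+p_-). \tag{12}
$$

The grazing source has $p_\pm=\alpha_\pm p$, with $p$ distributed as $e^{-p}dp$.

The operator $-C$ generates the random motion of a particle's momentum. Give the particle a clock $r$ defined by $dt=p\,dr$. By (12), $p_+(r)$ and $p_-(r)$ then evolve independently, and $dz=pU\,dr$. Writing $\mathbb E$ for the average over histories,

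$$
\tau=\int_0^\infty dr\,\mathbb E\big[p(r)\,\Theta(z(r))\big]
=\int_0^\infty dr\int_{c-i\infty}^{c+i\infty}\frac{d\lambda}{2\pi i\lambda}\,F(\lambda,r), \tag{13}
$$

where $F=\mathbb E[p(r)e^{\lambda z(r)}]$ and $0<c<1/4$.

The function $F$ is elementary. Define

$$
\mu_\pm=\pm2\lambda\alpha_\mp,\qquad \omega_\pm^2=1-4\mu_\pm,\qquad h_\pm=\frac{\sinh(\omega_\pm r/2)}{\omega_\pm},
$$

$$
u_\pm=\cosh(\omega_\pm r/2)+h_\pm,\qquad B_\pm=-\frac{2\mu_\pm h_\pm}{u_\pm},\qquad \Lambda=1+\alpha_+B_++\alpha_-B_- .
$$

For the grazing source,

$$
F=\frac{e^r}{u_+u_-}\sum_\pm\left(\frac{2h_\pm}{u_\pm\Lambda}+\frac{\alpha_\pm}{u_\pm^2\Lambda^2}\right). \tag{14}
$$

To derive (14), take one of the two coordinates, with initial value $p_\pm$, and drop the subscripts on the functions. By the Feynman-Kac formula,

$$
\mathbb E\exp\Big[-\eta\,p_\pm(r)+\mu\int_0^rp_\pm\Big]=Ae^{-Bp_\pm},
$$

where

$$
B'=-B^2-B-\mu,\qquad A'=-BA,\qquad B(0)=\eta,\qquad A(0)=1.
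$$

The solution is $B=u'/u-\frac12$ and $A=e^{r/2}/u$, with $u=\cosh(\omega r/2)+(1+2\eta)h$. At $\eta=0$ this reproduces the $B_\pm$ above, and it gives $\partial_\eta B=1/u^2$ and $\partial_\eta\ln A=-2h/u$. Multiplying the two factors and applying $-\partial_\eta$ at $\eta=0$, one finds for any initial momentum

$$
F=\frac{e^{\,r-B_+p_+-B_-p_-}}{u_+u_-}\sum_\pm\left(\frac{2h_\pm}{u_\pm}+\frac{p_\pm}{u_\pm^2}\right). \tag{15}
$$

Setting $p_\pm=\alpha_\pm p$ and integrating with weight $e^{-p}$ gives (14).

Equations (13) and (15) solve the problem for every source, not only for reflection. A source at $z_0$ multiplies $F$ by $e^{\lambda z_0}$. A uniform decay rate $\Gamma$ for the charge replaces $\mu_\pm$ by $\mu_\pm-\Gamma$. A washout factor $e^{-\nu z}$ replaces $1/\lambda$ in (13) by $1/(\lambda+\nu)$.

Restoring units, I define the efficiency ${\cal E}$ for the grazing source by

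$$
\tau=\frac{D\,{\cal E}(v)}{\gamma^2v^2}.
$$

**Slow Walls.** For the grazing source, the bounds (8) and the limit (9) can be evaluated in closed form. The results are

$$
\|\rho\|^2=4+18v^2,\qquad \|\sigma\|^2=3+4\ln2\gamma,\qquad \langle\chi S\rangle=v, \tag{16}
$$

$$
\tau=D\left(\frac1{v^2}-2+o(1)\right),\qquad {\cal E}=1-v^2+o(v^2). \tag{17}
$$

The last relation in (16) is just the mean of $p_z=vp$ with weight $e^{-p}$.

For the first, direct differentiation gives $C(p_z^2/2)=v_zp_z-1$ and $C(pp_z/2+2p_z)=p_z$. The thermal moments are $\langle p^n\rangle=(n+2)!/2$, and the cross term vanishes by parity. This yields $\|\rho\|^2=4+18v^2$.

For the second, expand a test function in Laguerre polynomials, $\phi=\sum\phi_{nl}L_n(p_+)L_l(p_-)$. The thermal measure is $\frac12pe^{-p}dp_+dp_-$, so (12) gives $\langle\phi,C\phi\rangle=\frac12\sum(n+l)\phi_{nl}^2$. Consequently

$$
\|\sigma\|^2=\sup_\phi\frac{\langle(S-1)\phi\rangle^2}{\langle\phi,C\phi\rangle}
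=2\sum_{n+l\ge1}\frac{\langle(S-1)L_nL_l\rangle^2}{n+l}.
$$

The thermal average $\langle L_nL_l\rangle$ equals $-\frac12$ for $n+l=1$ and vanishes for $n+l\ge2$. The Laguerre generating function gives

$$
\sum_{n,l}x^ny^l\,\langle SL_nL_l\rangle=\frac1{1-\alpha_-x-\alpha_+y},
$$

so that $\langle SL_nL_l\rangle=\binom{n+l}{n}\alpha_-^n\alpha_+^l$. Applying Parseval's identity at each fixed $n+l$,

$$
\|\sigma\|^2=3-2\int_0^{2\pi}\frac{d\varphi}{2\pi}\ln\big(1-|\alpha_++\alpha_-e^{i\varphi}|^2\big)=3-2\ln(\alpha_+\alpha_-).
$$

This is the value in (16).

Both the coefficients and the norm of $\sigma$ converge as $v\to0$, so $\sigma$ converges in norm and (9) applies. We have $\|\rho_0\|^2=4$, and at $v=0$, $\langle\rho_0,\sigma_0\rangle=-\langle(S-1)p_z^2/2\rangle=2$. The right side of (9) is therefore $-3$, which proves (17).

At $v=0.1$, the bounds (8) and (16) give $91.8<\tau/D<102.5$. The diffusion equation gives $100$.

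**Fast Walls.** The time $\tau$ is positive, continuous and strictly decreasing on $0<v<1$. In particular there is no cutoff at the speed of sound. Moreover,

$$
\lim_{v\to1}{\cal E}(v)=2G-1=0.8319\ldots \tag{18}
$$

To see this, represent the two coordinates as $p_\pm=|A_\pm|^2$, where

$$
dA_\pm=-\tfrac12A_\pm\,dr+dW_\pm
$$

and the $W_\pm$ are independent complex Brownian motions with $\mathbb E|dW_\pm|^2=dr$. This reproduces the generator (12). The grazing source corresponds to $A_\pm(0)=\sqrt{\alpha_\pm}\,\zeta$, where $\zeta$ is a complex Gaussian with $\mathbb E|\zeta|^2=1$.

Now rotate to

$$
X=\sqrt{\alpha_+}A_++\sqrt{\alpha_-}A_-,\qquad Y=\sqrt{\alpha_-}A_+-\sqrt{\alpha_+}A_- .
$$

These are independent processes of the same kind, starting at $X=\zeta$ and $Y=0$, and their distributions do not depend on $v$. Substitution in (12) gives $pU=(2/\gamma)({\rm Re}\,X^*Y-\kappa|Y|^2)$, with $\kappa=\gamma v$. Hence

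$$
\tau=\int_0^\infty dr\;\mathbb E\left[\big(|X(r)|^2+|Y(r)|^2\big)\,\Theta\Big({\rm Re}\!\int_0^rX^*Y-\kappa\int_0^r|Y|^2\Big)\right]. \tag{19}
$$

The velocity enters only through $\kappa$. For given $Y$, the argument of $\Theta$ is Gaussian with nonzero variance, and $\tau$ is finite by (8). Positivity, continuity and strict monotonicity follow.

For large $\kappa$, put $r=x/\kappa^2$. At fixed $x$, $X$ tends to the constant $\zeta$, and $Y(rt)/\sqrt r$ tends to a complex Brownian motion $W(t)$ on $[0,1]$. Define $Z=\int_0^1W$ and $N=\int_0^1|W|^2$. The step function in (19) becomes the condition ${\rm Re}\,\zeta^*Z>\sqrt x\,N$. Integrating over $x$ and averaging over $\zeta$ gives

$$
\kappa^2\tau\;\to\;\mathbb E\,\frac{|\zeta|^2\,[\max({\rm Re}\,\zeta^*Z,0)]^2}{N^2}=\frac12\,\mathbb E\,\frac{|Z|^2}{N^2}. \tag{20}
$$

Taking the limit inside the $x$ integral needs a bound. The integrand of (19) is at most $F(\lambda,r)$ for any real $\lambda>0$ at which $F$ is finite. Choose $\lambda$ so that $\mu_+=1/(4\min(r,1))$.

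- For $r\le1$, $\omega_+$ is imaginary with $|\omega_+|r/2\le1/4$. For $r\ge1$, $\omega_+=0$. In both cases $u_+\ge\cos\frac14$ and $B_+>-\frac12$.
- Since $B_-\ge0$, we have $\Lambda\ge\frac12$. Also $h_\pm/u_\pm\le1$.
- Since $|\mu_-|\ge4\kappa^2\mu_+$, we have $u_-\ge\frac12\exp[\kappa\max(\sqrt r,r)]$.

For $\kappa\ge2$, eq. (14) then gives $F\le{\rm const}\times e^{-\sqrt x/2}$. This is integrable, so dominated convergence justifies (20).

It remains to do a Gaussian average. With the weight $e^{-b^2N}$, the process $W$ has covariance $(-\partial_t^2+b^2)^{-1}$, with a Dirichlet condition at $t=0$ and a Neumann condition at $t=1$. The total weight is $1/\cosh b$. Integrating the covariance over both arguments,

$$
\mathbb E\big[|Z|^2e^{-b^2N}\big]=\frac{b-\tanh b}{b^3\cosh b}.
$$

Using $N^{-2}=2\int_0^\infty b^3e^{-b^2N}db$, the limit (20) equals

$$
\int_0^\infty\frac{b-\tanh b}{\cosh b}\,db=2G-1,
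$$

which proves (18).

The efficiency ${\cal E}$ is thus continuous and positive on the closed interval $0\le v\le1$. The law $\tau\propto D/(\gamma v)^2$ therefore holds up to bounded factors at all velocities. The diffusion equation misses the factor $1/\gamma^2$.

**The Baryon Asymmetry.** Let $\Gamma_s$ be the Chern-Simons diffusion rate per unit volume. Baryons are produced at the rate $\dot n_B=-(3\Gamma_s/2T)\sum\mu_i$, where the sum runs over the chemical potentials of the left-handed doublets [7]. For the tau doublet, $\mu=3n_L/T^2$.

The injection rate per unit plasma time is $J/\gamma$, so $\int_0^\infty n_L\,dz=J\tau/\gamma$. To first order in $\Gamma_s$,

$$
\frac{n_B}{s}=-\frac{9\,\Gamma_s}{16\pi^2sT^3}\,\frac{\tau}{\gamma}\int_m^\infty dp_n\,(p_n+k)^2\Delta R(p_n). \tag{21}
$$

This holds for any wall profile within the model. For general collisions $\tau$ obeys (8). For Fokker-Planck collisions it is given exactly by (13) and (14), and $\tau/\gamma=D{\cal E}/(\gamma^3v^2)$. The grazing form of the source requires $\gamma\ll\min(LT,T/m)$. Beyond that range, (15) should be used with the full injected spectrum.

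To obtain a number I use (3) with $mL=0.12$ and $L=11.5/T$ [3,4]. I take $D=90/T$ [7], $\Gamma_s=8\times10^{-7}T^4$ [15] and $s=48.6\,T^3$. Then

$$
\Big|\frac{n_B}{s}\Big|\simeq5.8\times10^{-13}\;|\Delta\theta|\;\frac{{\cal E}(v)}{\gamma^3v^2}. \tag{22}
$$

At $v=0.1$, the bounds on $\tau$ place this between $5.3$ and $6.0\times10^{-11}|\Delta\theta|$, for these inputs. The observed value is $8.7\times10^{-11}$. The estimate of ref. [3] therefore survives for slow walls, and the factor of order $1/v^2$ that was in dispute is replaced by a transport uncertainty of about ten percent. For every $v\ge0.3$, the upper bound in (8) and the monotonicity of $\tau$ give $|n_B/s|<7.6\times10^{-12}|\Delta\theta|$. This falls short by an order of magnitude even for a phase of order one.

What is exact here is the solution of the transport problem (1). The number (22) still inherits the reflection model of ref. [3], and it omits hypercharge screening, chirality flips and sphaleron washout. Thermal masses and damping can change the source substantially, and the semiclassical force is the standard source for thick walls [7,16]. I have not tried to settle that question. The results (5), (7), (8) and (15) do not depend on its answer, since they apply to any source of finite norm.
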